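# Location of the Chiral Tricritical Point of Hot and Dense QCD in the Schwinger-Dyson Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the chiral transition of massless QCD in the ladder Schwinger-Dyson equation, with a complex Dirac mass and a general positive kernel. We prove that the transition is of second order for $\mu/T<\pi\tan[\frac12\arcsin(\rho/\sqrt2)]$, where $\rho$ measures gluon exchange between positive and negative Matsubara frequencies. This bound is sharp, and it becomes $\pi(\sqrt2-1)$ for every kernel when the imaginary part of the mass is dropped. A sum rule bounds the second order line from the other side. When static exchange dominates, we prove that a tricritical point exists close to the temperature axis, and we obtain its position and the surrounding phase diagram in closed form.

## §1. Introduction

The point at which the chiral transition changes order is a central feature of the QCD phase diagram. The sign problem keeps lattice simulations from reaching it directly, and the best present estimates come from numerical solutions of functional equations [1]. It is therefore useful to know which properties of the interaction control its position.

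The Schwinger-Dyson equation (SDE) in the improved ladder approximation raises this question clearly. Harada and Shibata [2] found a first order transition down to very small chemical potential $\mu$. Takagi [3, 4] traced this to the imaginary part of the Dirac mass $B$. His tricritical point lies at $(T,\mu)=(146,20)$ MeV with $\mathrm{Im}\,B$ and at $(124,210)$ MeV without it. Sasagawa and Tanaka [5] confirmed the effect, also with wave function renormalization, and noted that the position depends on the numerical procedure. In the solvable infrared-dominant model the transition is of first order at every $\mu>0$ [6], and model studies show the endpoint approaching the $T$ axis as the range of the interaction grows [7]. A similar mixing of even and odd frequencies occurs in Eliashberg theory in a magnetic field [8].

General results are scarce. Hidaka and Yamamoto [9] restricted the large-$N_c$ critical point by comparison with isospin density. Existence of vacuum solutions of the ladder SDE is studied in Ref. [10]. Rigorous results on the order of a transition are available for Eliashberg theory with a real gap [11], and for spin-imbalanced BCS theory with a frequency-independent gap [12]. To our knowledge, no explicit kernel-independent bound on the tricritical point of the complex ladder SDE, and no proof that it exists, has been given.

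Here we supply both. The results are stated in §2 and derived in §3. No numerical computation is used.

## §2. Phase structure

### 2.1. The gap equation

As in the comparison made in Ref. [3], we consider homogeneous phases without diquark condensation and set the wave function renormalization to 1. As in Ref. [4], we keep finitely many frequencies $\omega=(2n+1)\pi T$ and impose $|\vec k|\le\Lambda$. Both cutoffs are arbitrary.

Let $X$ be the set of retained momenta with $\omega>0$, and write $\int=\sum_{n\ge0}\int d^3k/(2\pi)^3$. With $B(-\omega)=\overline{B(\omega)}$ and $\mu\ge0$, the SDE is

$$
B=\mathcal KF\equiv K_+F+K_-\bar F,\qquad F=\frac{B}{D+B^2},\qquad D=\frac1G=(\omega+i\mu)^2+\vec k^2. \tag{2.1}
$$

The integral operators $K_+$ and $K_-$ connect frequencies of equal and of opposite sign. For the model of Refs. [3, 4] their kernels are

$$
K_\pm(p,k)=4\pi C_FT\,\alpha_s(E)\left[\frac{2}{Q_\pm^2}+\frac1{Q_\pm^2+2M_D^2}\right], \tag{2.2}
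$$

where $Q_\pm^2=(\omega\mp\omega')^2+|\vec p-\vec k|^2$ and $E^2=\omega^2+\vec p^{\,2}+\omega'^2+\vec k^2$. The squared Debye mass $M_D^2$ is a positive combination of $T^2$ and $\mu^2$.

We assume only the following.

**(A)** The kernels are symmetric, and $K_+\ge K_-\ge\kappa>0$ with $\kappa$ locally uniform in $(T,\mu)$. For some $\nu>1$, the maps $(p,T,\mu)\mapsto K_\pm(p,\cdot)\in L^\nu(X)$ are continuous.

The kernel (2.2) satisfies (A) with any $1<\nu<3/2$. We write $K_e=K_++K_-$ and $K_o=K_+-K_-$, so that $\mathcal Kf=K_e\,\mathrm{Re}f+iK_o\,\mathrm{Im}f$.

The true vacuum is selected by the effective potential [13]. At a solution, relative to $B=0$ and up to a positive factor, it is [2]

$$
\bar V=\mathrm{Re}\int\left[\frac z{1+z}-\ln(1+z)\right],\qquad z=GB^2. \tag{2.3}
$$

Define

$$
\varphi=2\arctan\frac{\mu}{\pi T},\qquad \delta[B]=\varphi+2\sup|\arg B|.
$$

Then $0\le\arg D\le\varphi$ and $|\arg z|\le\delta[B]$. We call a continuous solution *admissible* if $\delta[B]\le\pi/2$. This fixes the sign of $B$, and at $\mu=0$ it excludes the sign-changing and imaginary solutions. The vacuum is chosen among the admissible solutions and $B=0$.

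### 2.2. Bounds on the tricritical point

For $c\ge1$ let

$$
\mathcal C_c=\{h\in C(X):\ 0\le h\le c\,|G|K_eh\}.
$$

For $\varphi<\pi/4$ we take $c=\sec(\pi/8+\varphi/2)$. We call $\rho\in(0,1]$ a *crossing ratio* if

$$
K_-h\ge\rho\,K_+h\qquad\text{for all }h\in\mathcal C_c. \tag{2.4}
$$

This condition involves only the kernel and the free propagator. It holds, for example, if $K_-\ge\rho K_+$ pointwise. Lemma 1 below shows that every kernel obeying (A) has a positive crossing ratio, even if $K_+$ is singular.

**Theorem 1.** *Let $W$ be an open region of the phase diagram on which a continuous crossing ratio $\rho$ satisfies*

$$
\frac\mu T<\pi\tan\left(\frac12\arcsin\frac\rho{\sqrt2}\right). \tag{2.5}
$$

*(a) Every nonzero admissible solution in $W$ has $\delta[B]\le\delta_0\equiv\arcsin(\sin\varphi/\rho)<\pi/4$ and $\bar V<0$.*

*(b) There is a continuous function $\Delta\ge0$ on $W$ such that nonzero admissible solutions exist exactly where $\Delta>0$. There, $1+\Delta$ is an eigenvalue of the linearized SDE, and all these solutions obey $C^{-1}\Delta\le\sup|B|^2\le C\Delta$ with $C$ locally uniform.*

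*(c) Dropping $\mathrm{Im}\,B$ cannot decrease $\Delta$.*

*(d) The bound (2.5) is sharp. Whenever $\varphi<\pi/2$ and $\rho/\sqrt2<\sin\varphi<\rho\le1$, some kernel with $K_-=\rho K_+$ has an admissible solution with $\bar V>0$.*

Thus the chiral transition in $W$ is of second order, and $W$ contains no tricritical point. By (a), a branch of nonzero solutions cannot leave the admissible class inside $W$. Part (c) accounts, within $W$, for the lower transition temperature found with $\mathrm{Im}\,B$ in Ref. [3].

Dropping $\mathrm{Im}\,B$ amounts to replacing both $K_+$ and $K_-$ by $K_e/2$, which gives $\rho=1$.

**Corollary.** *Without $\mathrm{Im}\,B$, a tricritical point $(T_t,\mu_t)$ satisfies*

$$
\mu_t/T_t\ge\pi(\sqrt2-1)\simeq1.30 \tag{2.6}
$$

*for every kernel obeying (A) and all cutoffs.*

The same bound holds for contact and instantaneous interactions, for which $K_+=K_-$. The ratios obtained numerically with a real mass and no wave function renormalization are $1.69$ [3] and $1.47$ [5]. Equality in (2.6) occurs in the random matrix model of Ref. [14], whose temperature parameter plays the role of $\pi T$.

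The second order line is also bounded from the other side.

**Theorem 2.** *At any point where a branch of nonzero solutions, admissible or not, tends to zero,*

$$
\mu\le\sup_{0\ne h\in\mathcal C_1}\frac{\int hK_-h}{2\int\omega h^2}\le\frac{\|K_-\|_{L^2\to L^2}}{2\pi T}. \tag{2.7}
$$

*This remains true if $\kappa=0$ is allowed in (A).*

In particular, if $K_-=0$, no continuous transition occurs at any $\mu>0$.

### 2.3. Phase diagram when static exchange dominates

Let $K_0$ be the static part of $K_+$, that is, its entries with $\omega=\omega'$. Put $K_1=K_+-K_0$. We multiply all non-static exchange by a parameter $\eta>0$:

$$
K_+\to K_0+\eta K_1,\qquad K_-\to\eta K_-. \tag{2.8}
$$

The operator $K_0G$ is block diagonal in $n$. Let $\lambda_0(T)$ be the largest eigenvalue of its $n=0$ block at $\mu=0$. We assume:

**(S)** At some $T_*$, $\lambda_0(T_*)=1$ and $a\equiv-\lambda_0'(T_*)>0$, and the other blocks have spectral radius below 1. Near $(T_*,0)$ the operators $K_\pm$ are $C^1$ in $T$, and holomorphic and even in $\mu$.

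We verify (S) for the kernel (2.2) in §3.5.

Let $B_0$ be the positive eigenfunction of the $n=0$ block at $(T_*,0)$, extended by zero. Put $f_0=GB_0$ and normalize $\int f_0B_0=1$. Define the positive constants

$$
b=2\pi T_*\int f_0^2,\qquad q=\int f_0K_-f_0,\qquad u=\int f_0^2B_0^2,
$$

with the unscaled $K_-$, and the variables

$$
t=\frac{a(T-T_*)}{\eta q},\qquad x=\frac{b\mu}{\eta q}.
$$

**Theorem 3.** *Assume (A) and (S), and fix a window $|t|\le L$, $0\le x\le L$ with $L>2$. For small $\eta$ there are a number $x_\eta$ and a continuous function $t_\eta(x)$ with the following properties.*

*(a) For $t<t_\eta(x)$ there is exactly one admissible solution with $\bar V<0$. For $t\ge t_\eta(x)$ there is none.*

*(b) As $t\uparrow t_\eta(x)$, this solution tends to zero if $x\le x_\eta$. If $x>x_\eta$, it tends to a nonzero solution with $\bar V=0$, namely*

$$
B=(\eta q/u)^{1/2}\left[(\sqrt2x-1)_+^{1/2}e^{-i\pi/8}B_0+o(1)\right].
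$$

*(c) As $\eta\to0$, $x_\eta\to1/\sqrt2$ and, uniformly in $x$,*

$$
t_\eta(x)\to\begin{cases}\sqrt{1-x^2},&x\le1/\sqrt2,\\ \sqrt2-x,&x\ge1/\sqrt2.\end{cases} \tag{2.9}
$$

The limiting diagram is the same for all kernels. The second order line is an arc of a circle, and the first order line is its tangent at the tricritical point. With $T_c$ the critical temperature at $\mu=0$, the tricritical point is at

$$
\mu_t=\frac{\eta q}{\sqrt2\,b}+o(\eta),\qquad T_c-T_t=\left(1-\frac1{\sqrt2}\right)\frac{\eta q}a+o(\eta). \tag{2.10}
$$

So $\mu_t/T_t\to0$ when $\mathrm{Im}\,B$ is kept, while (2.6) holds for every $\eta$ when it is dropped.

## §3. Effect of the imaginary part of the Dirac mass

Each insertion of the quark propagator turns the phase of $B$ by up to $\varphi$. Exchange through $K_-$ mixes $B$ with $\bar B$ and turns the phase back. The order of the transition is decided by the balance of these two effects. We control the balance with invariant sectors, in the spirit of the complex Perron-Frobenius theory of Ref. [15], though we use no result from it.

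We write $\|\cdot\|$ for the supremum norm and $\langle f,g\rangle=\mathrm{Re}\int fg$. The operator $\mathcal K$ is symmetric for this form. Constants $C$ are locally uniform in $(T,\mu)$. By (A) and the Arzelà-Ascoli theorem, $K_\pm$ are compact on $C(X)$. Hölder's inequality gives

$$
\|K_\pm h\|\le C\|h\|^{1/\nu}\|h\|_1^{1-1/\nu}. \tag{3.1}
$$

### 3.1. The phase of the mass function

**Lemma 1.** *(i) Every kernel obeying (A) has a positive crossing ratio, locally uniformly in $(T,\mu)$.*

*(ii) If $cK_o|G|K_-\le\gamma K_-$ pointwise with $\gamma<1$, then $(1-\gamma)/(1+\gamma)$ is a crossing ratio.*

*Proof.* (i) For $h\in\mathcal C_c$, Eq. (3.1) gives $\|h\|\le C\|h\|_1$. Hence

$$
K_eh\le C\|h\|_1,\qquad K_-h\ge\kappa\|h\|_1. \tag{3.2}
$$

(ii) For $0\ne h\in\mathcal C_c$ let $m=\max(K_oh/K_-h)$. Since $K_e=K_o+2K_-$, we have $h\le c(m+2)|G|K_-h$. Applying $K_o$ gives $m\le\gamma(m+2)$. Therefore $K_+h/K_-h\le1+m\le(1+\gamma)/(1-\gamma)$. ∎

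Put $r=(1-\rho)/(1+\rho)$. Then (2.4) reads $K_oh\le rK_eh$. If $|\arg f|\le\theta<\pi/2$, we have

$$
\cos\theta\,K_e|f|\le\mathrm{Re}\,\mathcal Kf\le|\mathcal Kf|\le K_e|f|,\qquad|\mathrm{Im}\,\mathcal Kf|\le\sin\theta\,K_o|f|. \tag{3.3}
$$

If in addition $|f|\in\mathcal C_c$, it follows that

$$
\tan|\arg\mathcal Kf|\le r\tan\theta. \tag{3.4}
$$

Next let $|\arg B|\le\beta$ with $2\beta+\varphi\le\pi/2$. Then $\mathrm{Re}\,z\ge0$, so $|1+z|^2\ge1+|z|^2$. Also, both terms of $1/F=B+D/B$ have argument in $[-\beta,\beta+\varphi]$. Thus

$$
|F|\le|GB|,\qquad|F|\le(2|D|)^{-1/2},\qquad|\arg F|\le\beta+\varphi,\qquad|\arg GB|\le\beta+\varphi. \tag{3.5}
$$

*Proof of Theorem 1(a).* Condition (2.5) says that $\varphi<\pi/4$ and $\sqrt2\sin\varphi<\rho$. Let $B\ne0$ be admissible, with $\beta=\sup|\arg B|$. By (3.3) and (3.5), $|F|\in\mathcal C_1$. Hence (3.4) gives $\tan\beta\le r\tan(\beta+\varphi)$. The product formulas for sines turn this into

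$$
\rho\sin(2\beta+\varphi)\le\sin\varphi. \tag{3.6}
$$

Since $2\beta+\varphi\le\pi/2$, we obtain $\delta[B]\le\delta_0<\pi/4$. Now

$$
\frac z{1+z}-\ln(1+z)=-\int_0^1\tau\left(\frac z{1+\tau z}\right)^2d\tau,
$$

and $|\arg[z/(1+\tau z)]|\le|\arg z|<\pi/4$. The real part is negative wherever $B\ne0$, so $\bar V<0$. ∎

*Proof of Theorem 1(d).* Keep only $n=0$ and take constant kernels $K_+=g$ and $K_-=\rho g$. A solution is a constant $B=|B|e^{-i\beta}$. Put $\varphi'=-\arg\int(D+B^2)^{-1}$. The phase of (2.1) gives

$$
\rho\sin(2\beta+\varphi')=\sin\varphi',
$$

and its modulus fixes $g>0$.

As $\Lambda$ and $|B|$ tend to zero, $\varphi'\to\varphi$. For $\sin\varphi<\rho$, the implicit function theorem gives solutions with $\delta[B]\to\arcsin(\sin\varphi/\rho)<\pi/2$. For these, $\bar V=-\frac12\mathrm{Re}\int z^2(1+O(z))$ has the sign of $-\cos2\delta[B]$ once $\Lambda$ and $|B|$ are small. This is positive if $\sin\varphi>\rho/\sqrt2$. In the limit $\Lambda\to0$, the quartic term of the potential changes sign exactly on the boundary of (2.5). ∎

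### 3.2. Continuity of the transition

Put $\beta_*=\pi/8-\varphi/2$ and $\theta_*=\pi/8+\varphi/2$, so that $c=\sec\theta_*$. By the identity that led to (3.6), condition (2.5) gives $r\tan\theta_*<\tan\beta_*$.

Let $P$ be the closed convex cone of continuous functions with $|\arg v|\le\beta_*$. Let $\Pi$ rotate a complex number with $|\arg|\le\theta_*$ through the smallest angle that brings it into $|\arg|\le\beta_*$. By (3.4),

$$
\Pi\mathcal Kf=\mathcal Kf\qquad\text{if }|\arg f|\le\theta_*\text{ and }|f|\in\mathcal C_c. \tag{3.7}
$$

For $A\ge0$ and $v\in P$, define

$$
N_A(v)=\Pi\,\mathcal K\left[\frac v{D+A^2v^2}\right].
$$

We call $(\lambda,v)$ a *pair* if $0\ne v\in P$ and $\lambda v=N_0(v)$. By (3.3), a pair has $\lambda>0$ and $|v|>0$ everywhere.

*Proof of Theorem 1(b).*

**Step 1. Pairs exist. Moreover, either a nonzero admissible solution exists or some pair has $\lambda\le1$.**

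Choose $M>\|K_e(2|D|)^{-1/2}\|$ and let

$$
\mathcal S=\left\{v\in P:\ \|v\|\le1,\ \int\mathrm{Re}\,v\ge\sigma\right\}.
$$

For $A\in[0,M]$ and $v\in\mathcal S$ we have $|D|\le|D+A^2v^2|\le|D|+M^2$. Equations (3.1) and (3.3) then give

$$
\int\mathrm{Re}\,N_A(v)\ge C^{-1}\|v\|_1,\qquad\ell\equiv\|N_A(v)\|\le C\|v\|_1^{1-1/\nu}.
$$

Hence $\int\mathrm{Re}\,N_A(v)/\ell\ge C^{-2}\sigma^{1/\nu}$, which is at least $\sigma$ for small $\sigma$. Also, $\ell$ is bounded away from zero. So $v\mapsto N_A(v)/\ell$ maps $\mathcal S$ continuously into a compact subset of $\mathcal S$. At $A=0$, Schauder's theorem gives a pair.

Now apply Schauder's theorem on $[0,M]\times\mathcal S$ to

$$
(A,v)\mapsto\bigl(\min\{M,\max\{0,A+\ell-1\}\},\ N_A(v)/\ell\bigr).
$$

At $A=M$, Eq. (3.5) gives $\ell<1$, so no fixed point has $A=M$. A fixed point with $A=0$ is a pair with $\lambda=\ell\le1$. Any other fixed point has $\ell=1$, and $B=Av$ solves $B=\Pi\mathcal KF$. Then $|F|\in\mathcal C_1$, and by (3.7) $B$ is a nonzero admissible solution.

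**Step 2. Suppose that some continuous $g\ge0$, $g\ne0$, satisfies $g\le K_e|G|g$. Then every pair obeys $\lambda v=\mathcal K(Gv)$, and all pairs have the same $\lambda$.**

For a pair, (3.3) gives $K_e|Gv|\le c\lambda|v|$. By the symmetry of $K_e$,

$$
\int|Gv|\,g\le\int(K_e|Gv|)\,|G|g\le c\lambda\int|Gv|\,g.
$$

Thus $\lambda\ge1/c$. It follows that $|Gv|\in\mathcal C_c$, so (3.7) removes $\Pi$. The argument for (3.6) then also gives $\delta[v]\le\delta_0$.

For two pairs, the symmetry of $\mathcal K$ gives $(\lambda-\lambda')\langle v',Gv\rangle=0$. Since $|\arg(v'Gv)|\le\pi/4$, we conclude that $\lambda=\lambda'$.

The hypothesis of this step holds with $g=|B|$ for a nonzero admissible solution. It also holds with $g=|v|$ for a pair with $\lambda\ge1$.

**Step 3. If a nonzero admissible solution $B$ exists, then $\lambda>1$.**

By Step 2, $\langle Gv,B\rangle=\langle Gv,\mathcal KF\rangle=\lambda\langle v,F\rangle$. Since $GB-F=GB^2F$, this gives

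$$
(\lambda-1)\langle v,F\rangle=\langle v,GB^2F\rangle.
$$

By part (a) and (3.5), the integrand on the left has argument at most $\delta_0$ in modulus. The one on the right has argument at most $2\delta_0<\pi/2$. Therefore

$$
\cos2\delta_0\,\min|GB^2|\le\lambda-1\le\frac{\max|GB^2|}{\cos\delta_0}. \tag{3.8}
$$

Equations (3.2) and (3.3) give $0<\max|B|\le C\min|B|$. So $\lambda>1$, and $\lambda-1$ is comparable to $\|B\|^2$.

**Conclusion.** Only two cases are possible. Either all pairs have $\lambda\le1$ and there is no nonzero admissible solution, or all pairs have the same $\lambda>1$ and there is one. Hence $\Delta=\max(\lambda-1,0)$ does not depend on the pair.

Along a sequence converging in $W$, the pairs of Step 1 can be chosen with a common $\sigma$. By compactness, every subsequence has a further subsequence converging to a pair at the limit point. Thus $\Delta$ is continuous, and (3.8) gives the stated bounds. ∎

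*Proof of Theorem 1(c).* We may assume $\Delta>0$. Since $\mathrm{Im}\,G\le0$ and $K_o\ge0$, the map $N_0$ preserves the condition $\mathrm{Im}\,v\le0$. Step 1 therefore provides a pair with $\mathrm{Im}\,v\le0$, and Step 2 shows that $\lambda v=\mathcal K(Gv)$.

A pair of the real truncation has $v_R>0$ and $\lambda_Rv_R=K_e(v_R\,\mathrm{Re}\,G)$. Using $\mathrm{Im}\,G\,\mathrm{Im}\,v\ge0$, we find

$$
\lambda\int v_R\,\mathrm{Re}\,G\,\mathrm{Re}\,v=\lambda_R\int v_R\,\mathrm{Re}(Gv)\le\lambda_R\int v_R\,\mathrm{Re}\,G\,\mathrm{Re}\,v.
$$

Since $\mathrm{Re}\,G>0$, this gives $\lambda\le\lambda_R$. ∎

### 3.3. A sum rule

*Proof of Theorem 2.* Let nonzero solutions $B_j$ tend to zero. By compactness, a subsequence of $B_j/\|B_j\|$ converges to a nonzero solution of $v=\mathcal K(Gv)$. Then $f=Gv$ satisfies $Df=K_+f+K_-\bar f$, and so $|f|\in\mathcal C_1$.

Multiply this equation by $\bar f$, integrate, and take the imaginary part. The term containing $K_+$ is real, which leaves

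$$
2\mu\int\omega|f|^2=\mathrm{Im}\int\bar fK_-\bar f\le\int|f|K_-|f|.
$$

This is the first inequality in (2.7). The second follows from $\omega\ge\pi T$. ∎

### 3.4. Reduction near the static limit

*Proof of Theorem 3.* All limits below are for $\eta\to0$, uniformly in the window.

**Step 1. Admissible solutions are small.** By (3.5) they form a precompact family. Any limit solves $B=K_0F$ at $(T_*,0)$, with $\mathrm{Re}\,B^2\ge0$. Hence $|F|<G|B|$ wherever $B\ne0$.

Each block of $K_0G$ has a positive leading eigenfunction, and its leading eigenvalue is simple (Jentzsch's theorem). By Schur's test and (S), the operator $G^{1/2}K_0G^{1/2}$ has norm 1 on $L^2$. For $B\ne0$ we would obtain

$$
\|G^{1/2}B\|_2\le\|G^{-1/2}F\|_2<\|G^{1/2}B\|_2.
$$

The limit is therefore $B=0$.

**Step 2. Lyapunov-Schmidt reduction.** Treat $\bar B$ as an independent unknown, governed by the conjugate of (2.1), in which $\mu$ is replaced by $-\mu$. At $\eta=0$ and $(T_*,0)$, each of the two equations has the linearization $1-K_0G$. Its null space is spanned by $B_0$, and its range is $\{Y:\int f_0Y=0\}$.

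Write $B=\psi B_0+Y$ with $\int f_0Y=0$. The implicit function theorem determines $Y$ uniquely. It is holomorphic in $(\psi,\bar\psi,\mu,\eta)$, of class $C^1$ in $T$, and odd in $(\psi,\bar\psi)$. Moreover,

$$
\|Y\|\le C(\eta+|T-T_*|+\mu+|\psi|^2)|\psi|.
$$

The small solutions of (2.1) then correspond to the zeros of $R=\psi-\int f_0\mathcal KF$.

To expand $R$, use $F=GB-G^2B^3+\cdots$ and, at the base point, $K_0f_0=B_0$, $\partial_\mu G=-2i\omega G^2$ and $\int f_0K_1f_0=0$. The function $Y$ drops out at leading order because $\int f_0K_0GY=\int f_0Y=0$. We obtain

$$
R=[a(T-T_*)+ib\mu]\psi-\eta q\bar\psi+u\psi^3+\cdots. \tag{3.9}
$$

In the window, the omitted terms are linear ones with coefficients $o(\eta)$, cubic ones with coefficients $o(1)$, and $O(|\psi|^5)$. In particular, $R=0$ forces $|\psi|^2\le C\eta$.

Put $\psi=(\eta qs/u)^{1/2}e^{-i\chi/2}$ with $s>0$. Then

$$
\frac R{\eta q\psi}=t+ix-e^{i\chi}+se^{-i\chi}+o(1), \tag{3.10}
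$$

$$
\bar V=-\frac{\eta^2q^2}{2u}\,s^2U_\eta,\qquad U_\eta=\cos2\chi+o(1). \tag{3.11}
$$

The function $R$ is odd in $(\psi,\bar\psi)$, and $\bar V$ is even and begins at fourth order. Hence (3.10) and $U_\eta$ extend analytically to $s=0$. By Cauchy's estimates and the continuity of the $T$ derivatives, the errors tend to zero together with their first derivatives in $(t,x,s,\chi)$ on bounded sets.

**Step 3. Admissibility.** Since $\psi=\int f_0B$, every nonzero admissible solution has $|\chi|\le\pi/2$.

Conversely, on the block $n=0$ we have $B=\psi B_0+o(|\psi|)$. On the other blocks $1-K_0G$ has a positive inverse, and (2.1) gives

$$
B=\eta(1-K_0G)^{-1}(\psi K_1f_0+\bar\psi K_-f_0)+o(\eta|\psi|).
$$

Here $K_1f_0\ge0$ and $K_-f_0>0$. So for $|\chi|\le\pi/3$ we have $|\arg B|\le|\chi|/2+o(1)$ everywhere, and the solution is admissible.

**Step 4. The phase boundary.** The limit of (3.10) vanishes when

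$$
t=(1-s)\cos\chi,\qquad x=(1+s)\sin\chi. \tag{3.12}
$$

By (3.11), a nonzero admissible solution with $\bar V\le0$ has $|\chi|\le\pi/4+o(1)$. It therefore lies in the domain

$$
0\le s\le S,\qquad0\le x\le\min\{L,\tfrac45(1+s)\}.
$$

We take $S$ larger than the bound on $s$ from Step 2, and so large that (3.12) gives $t<-L-1$ and $|\chi|<\pi/6$ at $s=S$.

On this domain the Jacobian of (3.10) with respect to $(t,\chi)$ is bounded away from zero. So $t=t(s,x)$ and $\chi=\chi(s,x)$ are determined uniquely, and they converge in $C^1$ to the solution of (3.12). These solutions are admissible by Step 3. In the limit, $U_\eta$ and $\partial_st$ become

$$
U=1-\frac{2x^2}{(1+s)^2},\qquad\partial_st=-\frac{s+U}{(1+s)\cos\chi}. \tag{3.13}
$$

For $x\le1/2$, Eq. (3.13) shows that $U_\eta>0$ and $\partial_st<0$ for small $\eta$.

For $x\ge1/2$, it shows that $\partial_sU_\eta>0$ and $\partial_xU_\eta<0$. Also, $U_\eta<0$ on the edge $x=\frac45(1+s)$. Thus $U_\eta(0,x)$ has a single zero $x_\eta$, and $x_\eta\to1/\sqrt2$. For $x>x_\eta$, the function $U_\eta(\cdot,x)$ has a single zero $s_\eta(x)>0$.

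Put $s_\eta(x)=0$ for all $x\le x_\eta$. Then $s_\eta$ is continuous and converges uniformly to $(\sqrt2x-1)_+$. We have $\bar V<0$ exactly for $s>s_\eta(x)$.

It remains to show that $t$ decreases with $s$ on this range when $x\ge1/2$. Consider the functional

$$
\mathcal V[B]=\mathrm{Re}\int[2BF-\ln(1+z)]-\langle F,\mathcal KF\rangle.
$$

Its variation is $2\langle\delta F,B-\mathcal KF\rangle$. It is therefore stationary at solutions, where it equals $\bar V$. Along the solutions at fixed $\mu$,

$$
\frac{d\bar V}{ds}=\frac{\partial\mathcal V}{\partial T}\,\frac{dT}{ds}.
$$

The left side is a negative multiple of $2sU_\eta+s^2\partial_sU_\eta$, so it is nonzero for $s>s_\eta$. Hence $dT/ds$ never vanishes there. It is negative at $s=S$ by (3.13), and so it is negative throughout.

Define $t_\eta(x)=t(s_\eta(x),x)$. Parts (a) and (b) follow, since $\chi\to\pi/4$ where $U_\eta=0$. Inserting the limit of $s_\eta$ into (3.12) gives (2.9). ∎

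The limiting equations (3.12) also give the remaining features of the diagram. The metastable broken branch ends where $\partial_st=0$, on the astroid $t^{2/3}+x^{2/3}=2^{2/3}$. The linear instability $t^2+x^2=1$ ends at $x=1$, at $\sqrt2$ times the tricritical chemical potential. There the even- and odd-frequency modes coalesce, as in the familiar two-level PT-symmetric matrix [16]. The same value $x=1$ results from inserting $h=f_0$ in the quotient in (2.7).

### 3.5. The improved ladder kernel

We check (S) for (2.2) with running coupling (I) of Ref. [4]. This coupling is $C^1$ and nonincreasing. It is strictly decreasing above an infrared scale, which lies below $\Lambda$, and it satisfies $\alpha_s(0)\ge8\pi/9$. The regularity required in (S) is then immediate.

Both $\alpha_s$ and $G$ decrease with $n$, and $G$ does so strictly. Hence the blocks with $n\ge1$ have smaller spectral radius than the block $n=0$.

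At $\mu=0$ we have $M_D\propto T$. In the variables $\vec k/T$, the $n=0$ block therefore depends on $T$ only through the coupling and the shrinking cutoff $\Lambda/T$. Shrinking the domain cannot raise the largest eigenvalue. By the Feynman-Hellmann formula, the coupling lowers it at a nonzero rate. Thus $\lambda_0'(T)<0$.

Finally, $\lambda_0\to0$ as $T\to\infty$. As $T\to0$, the magnetic term alone increases to a Coulomb problem. Its largest eigenvalue is that of the hydrogen ground state,

$$
C_F\alpha_s(0)/\pi\ge32/27>1.
$$

So $\lambda_0(T_*)=1$ has exactly one solution, and Theorem 3 applies.

## §4. Summary and discussion

We have shown that the tricritical point of the ladder SDE is controlled by gluon exchange between Matsubara frequencies of opposite sign. This exchange guarantees a second order transition in the region (2.5), which is optimal. It also limits the extent of the second order line through (2.7). When non-static exchange is weak, a tricritical point exists at the position (2.10), and the nearby phase diagram takes the universal form (2.9).

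This explains the shift reported in Refs. [3–5]. Setting $\mathrm{Im}\,B=0$ makes the two kinds of exchange equally strong, and so forces $\mu_t/T_t\ge1.30$ whatever the gluon propagator is. With $\mathrm{Im}\,B$ kept, $\mu_t/T_t$ can be arbitrarily small, already within the family (2.8) built from the kernel of Ref. [3].

The proof of (3.6) also provides a test for numerical work. At a first order point with $\varphi<\pi/4$, an admissible solution must obey

$$
\min_X\frac{K_-|F|}{K_+|F|}\le\sqrt2\sin\varphi.
$$

Near $(146,20)$ MeV the right side is about $0.12$.

The results have definite limits. Theorem 3 is asymptotic in $\eta$, and we have not evaluated $\rho$ for the kernel (2.2). We therefore neither confirm nor exclude the particular value of 20 MeV at $\eta=1$. We have not proved uniqueness of the broken solution throughout $W$, and we have not compared it with inadmissible or inhomogeneous solutions. Wave function renormalization, vertex corrections and nonzero quark masses are not included. They would be needed before such bounds could be applied to the critical endpoint of QCD itself [1].
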